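\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{K\"ahler }
\newcommand{\KR}{K\"ahler-Ricci }
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an existence time estimate]{A short proof of an existence time estimate for K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E30, 53C55}

\begin{abstract}
Let $g_0$ and $h_0$ be complete noncompact \K metrics of bounded curvature with $ah_0\le g_0\le bh_0$. Chau, Li and Tam proved that the existence times of their \KR flows satisfy $aT_{h_0}\le T_{g_0}\le bT_{h_0}$. We give a direct proof by the parabolic Schwarz lemma and Gronwall's inequality, without the Lott-Zhang characterization of the existence time. The same argument gives $C^0$ and curvature bounds before time $aT_{h_0}$ which do not involve the curvature of $g_0$. These pass to locally uniform limits of initial metrics.
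\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show, by a short argument, that the lifespan of the \KR flow is controlled by the $C^0$ size of the initial metric. On a noncompact complex manifold $M^n$, consider
\begin{equation}\label{krf}
\frac{\p g_{i\bar j}}{\p t}=-R_{i\bar j},\qquad g(0)=g_0 .
\end{equation}
If $g_0$ is a complete \K metric of bounded curvature, then by Shi \cite{Shi1,Shi2} and Chen-Zhu \cite{CZ} there is a unique maximal bounded curvature solution, defined on an interval $[0,T_{g_0})$.

Let $h_0$ be a second metric of this kind. The main theorem of Chau-Li-Tam \cite[Theorem 2.2]{CLT} is the implication
\begin{equation}\label{MT1}
ah_0\le g_0\le bh_0\quad\Longrightarrow\quad aT_{h_0}\le T_{g_0}\le bT_{h_0}
\end{equation}
for constants $0<a\le b$. They also bound $g(t)$ and its curvature on $[0,S]$. Their constants depend on the curvature of $g_0$ when $S<aT_{h_0}$, and are free of it when $S<\frac anT_{h_0}$. We will prove \eqref{MT1} together with
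\begin{equation}\label{MT2}
C^{-1}h_0\le g(t)\le Ch_0,\qquad |\nabla^l\Rm(g(t))|^2\le \frac{C_l}{t^{l+2}}
\end{equation}
on $M\times(0,S]$ for every $S<aT_{h_0}$, with constants free of the curvature of $g_0$ (Theorem \ref{t-main}).

The proof in \cite{CLT} uses both directions of the Lott-Zhang characterization of $T_{g_0}$ \cite[Theorem 4.1]{LZ}, which extends a theorem of Tian-Zhang \cite{TZ}. That characterization rests on upper and lower bounds for a potential and for its time derivative, a change of background form, and Yau's second order estimate. To apply it, one must also smooth the two initial metrics and transfer derivative bounds from one to the other. Chau-Lee \cite{CL} later allowed $g_0$ to have unbounded curvature, using local estimates and an iteration of Chern-Ricci flows. The bounds \eqref{MT2} can also be obtained by combining \cite{CL} with \cite{CLT}, so our contribution is the proof.

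We compare $g(t)$ directly with the flow $h(t)$ of $h_0$. Take $a=1$, and put $u=\log(\det g/\det h)$ and $\varphi=\int_0^tu\,ds$. One application of the maximum principle, valid for both functions on the left, gives
\begin{equation}\label{idea}
\max\{\log\tr_gh,\ u\}\le C+C\varphi .
\end{equation}
Since $\p_t\varphi=u$, Gronwall's inequality bounds the right side. Hence $g(t)$ stays uniformly equivalent to $h(t)$, and the usual curvature estimate, which we also prove, extends the flow.

The individual computations are known. The Schwarz lemma is due to Yau \cite{Yau}, and its parabolic form to Song-Tian \cite{ST}. Y.~Zhang \cite{Z} used it to compare two immortal flows on a compact manifold. The closest argument is that of Wondo-Z.~Zhang \cite[\S3]{WZ}, also for compact immortal flows. They use the relative potential, the sign of $g_0-h_0$ and the test function $u-A\varphi$. They bound $\varphi$ from both sides with the help of a third flow, then $u$ from both sides, and finally the trace. A local version of $\log\tr_gh-A\varphi$ appears in \cite[Theorem 2.1]{CL}, where a bound on $\varphi$ is a hypothesis. Our observation is that \eqref{idea} closes on itself, so that no preliminary estimate of the potential or of the volume form is needed.

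We prove the $C^0$ estimate in \S2.1, the curvature estimate in \S2.2, and the theorem in \S2.3. Continuous initial metrics are treated in \S3. The Appendix states the background results and the maximum principle.

\section{existence time and estimates}

\begin{defn}
A smooth family of complete \K metrics solving \eqref{krf} is a \emph{bounded curvature solution} if its curvature is bounded on $M\times[0,T]$ for each $T$ in its interval of definition.
\end{defn}

\begin{thm}\label{t-main}
Let $g_0,h_0$ be complete \K metrics of bounded curvature on $M^n$ with $ah_0\le g_0\le bh_0$, where $0<a\le b$. Let $g(t),h(t)$ be their maximal bounded curvature solutions. Then:
\begin{enumerate}
\item $aT_{h_0}\le T_{g_0}\le bT_{h_0}$.
\item For every $0<S<aT_{h_0}$ and $l\ge0$, the bounds \eqref{MT2} hold on $M\times(0,S]$. The constant $C$ depends only on $n,a,b,S$ and $\sup_{M\times[0,S/a]}|\Rm(h)|_h$, and $C_l$ depends only on these and $l$.
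\end{enumerate}
\end{thm}

In \S2.1 and \S2.2, $g(t)$ and $h(t)$ are bounded curvature solutions on $M\times[0,T]$ with $T\le S$, and $K$ is an upper bound there for $|\Rm(h)|_h$ and $|\Ric(h)|_h$. Hats mark quantities belonging to $h(t)$. Unmarked norms and connections belong to $g(t)$. We write
$$
\Delta=g^{i\bar j}\p_i\p_{\bar j},\qquad \Box=\p_t-\Delta,\qquad
\sigma=\tr_gh,\qquad u=\log\frac{\det g}{\det h}.
$$
If $\mu_1,\dots,\mu_n$ are the eigenvalues of $h$ with respect to $g$, then $\sigma=\sum\mu_i$ and $u=-\sum\log\mu_i$.

\subsection{$C^0$ estimates}

We begin with a standard pointwise computation. Let $X^k_{ij}=\Gamma^k_{ij}-\hat\Gamma^k_{ij}$ and $E=g^{i\bar j}g^{k\bar l}h_{p\bar q}X^p_{ik}\overline{X^q_{jl}}\ge 0$.

\begin{lem}\label{l-schwarz}
We have $\Box\sigma\le K\sigma(\sigma+1)-E$. Moreover, both $f=\log\sigma$ and $f=u$ satisfy
\begin{equation}\label{e-f}
\Box f\le K(\sigma+n).
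\end{equation}
\end{lem}

\begin{proof}
At a given point and time, take holomorphic normal coordinates for $g$ in which $h_{i\bar j}=\mu_i\delta_{ij}$. There $E=\sum_{i,k,p}|\p_kh_{i\bar p}|^2/\mu_p$, and
$$
\p_t\sigma=\sum_i\mu_iR_{i\bar i}-\sum_i\hat R_{i\bar i},\qquad
\Delta\sigma=\sum_i\mu_iR_{i\bar i}-\sum_{i,k}\hat R_{i\bar ik\bar k}+E .
$$
Subtracting gives the first claim. By Cauchy-Schwarz,
$$
|\p\sigma|^2=\sum_k\Big|\sum_i\p_kh_{i\bar i}\Big|^2\le\sigma E ,
$$
so $\Box\log\sigma=\sigma^{-1}\Box\sigma+\sigma^{-2}|\p\sigma|^2\le K(\sigma+1)$. Finally, $\p_tu=\hat R-R$ and $\Delta u=\tr_g\Ric(h)-R$, so $\Box u=\hat R-\tr_g\Ric(h)\le K(n+\sigma)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{l-C0}
Suppose $h_0\le g_0\le bh_0$, and let $L=n(b+2)e^{2KS}$. Then
$$
e^{-L}h(t)\le g(t)\le e^{nL}h(t)\qquad\text{on }M\times[0,T].
$$
\end{lem}

\begin{proof}
Let $\varphi=\int_0^tu\,ds$. The two flow equations give $\p_t(g-h)_{i\bar j}=u_{i\bar j}$, and hence $\varphi_{i\bar j}=(g-h)_{i\bar j}-(g_0-h_0)_{i\bar j}$. Using $g_0\ge h_0$ and $\log\mu\le\mu/2$, we get
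$$
\Box\varphi=u-n+\sigma+\tr_g(g_0-h_0)\ge\frac\sigma2-n .
$$
Let $f$ be either $\log\sigma$ or $u$. By \eqref{e-f},
$$
\Box(f-2K\varphi)\le 3nK .
$$
The function $f-2K\varphi$ is bounded on $M\times[0,T]$, because both flows have bounded Ricci curvature there. At $t=0$ it is at most $\max\{\log n,\,n\log b\}\le nb$. The maximum principle (Lemma \ref{l-max}) therefore gives
$$
\max\{\log\sigma,\ u\}\le y:=nb+3nKt+2K\varphi .
$$
At each point of $M$ we now have $y(0)=nb$ and
$$
\p_ty=3nK+2Ku\le 3nK+2Ky .
$$
Thus $e^{-2Kt}(y+\frac{3n}2)$ is nonincreasing, and $y\le L$. It follows that $\sum\mu_i\le e^L$ and $\prod\mu_i\ge e^{-L}$, so $e^{-nL}\le\mu_i\le e^L$ for each $i$.
\end{proof}

\subsection{curvature estimates}

It is well known that a $C^0$ bound for a \KR flow implies a curvature bound \cite{PSS,SW,Yu}. We include the usual Calabi-type argument, following \cite{SW,Z}, to show that only the stated constants enter.

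\begin{lem}\label{l-curv}
If $N^{-1}h(t)\le g(t)\le Nh(t)$ on $M\times[0,T]$, then $|\Rm(g(t))|\le C/t$ on $M\times(0,T]$, where $C=C(n,N,K,S)$.
\end{lem}

\begin{proof}
All constants below depend only on $n,N,K,S$. For a tensor $V$, write $|DV|^2=|\nabla V|^2+|\overline\nabla V|^2$, so that $|\p|V|^2|\le\sqrt2\,|V||DV|$.

We have $\nabla_{\bar q}X^k_{ij}=\hat R_{i\bar qj}{}^k-R_{i\bar qj}{}^k$ and $\p_tX^k_{ij}=\hat\nabla_i\hat R_j{}^k-\nabla_iR_j{}^k$. By the second Bianchi identity,
$$
Y^k_{ij}:=(\p_t-g^{p\bar q}\nabla_p\nabla_{\bar q})X^k_{ij}
=\hat\nabla_i\hat R_j{}^k-g^{p\bar q}\nabla_p\hat R_{i\bar qj}{}^k .
$$
Since $\nabla-\hat\nabla=X$, Theorem \ref{t-shi}(ii) applied to $h$ gives $|Y|\le C(|X|+t^{-1/2})$. In the evolution of $|X|^2$, the Ricci terms from $\p_tg$ cancel those from commuting derivatives, leaving $\Box|X|^2=-|DX|^2+2\operatorname{Re}\langle Y,X\rangle$. Together with Lemma \ref{l-schwarz}, this gives
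\begin{equation}\label{e-X}
\Box|X|^2\le-|DX|^2+C(|X|^2+t^{-1}),\qquad \Box\sigma\le C-N^{-1}|X|^2 .
\end{equation}

Let $\eta$ be a cutoff function as in Lemma \ref{l-max}. The cross term in $\Box(\eta^2|X|^2)$ is at most $4\sqrt2\,\eta|X||DX|\le\eta^2|DX|^2+8|X|^2$. Hence $\Box(t\eta^2|X|^2)\le C(|X|^2+1)$, and for a large constant $B$,
$$
\Box(t\eta^2|X|^2+B\sigma)\le C .
$$
This function is bounded, since $\eta$ has compact support. The maximum principle gives $t\eta^2|X|^2\le C$. As $\eta$ can be chosen equal to $1$ at any given point, $t|X|^2\le C$ everywhere.

Now let $P=(1+|\Rm(g)|^2)^{1/2}$. The standard inequality $\Box|\Rm|^2\le-|D\Rm|^2+C|\Rm|^3$ (see \cite[\S3]{SW}) implies $\Box P\le CP^2$. The formula for $\overline\nabla X$ gives $|DX|^2\ge\frac12P^2-C$, so \eqref{e-X} becomes $\Box|X|^2\le-\frac12P^2+C/t$. For a large constant $A$, the bounded function $Q=t^2(P+A|X|^2)$ then satisfies
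$$
\Box Q\le 2tP+2At|X|^2-t^2P^2+Ct\le C .
$$
It vanishes at $t=0$. Hence $Q\le Ct$, and so $P\le C/t$.
\end{proof}

\subsection{existence time estimate}

\begin{proof}[Proof of Theorem \ref{t-main}]
The maximal solution from $ah_0$ is $ah(t/a)$, so we may assume $a=1$. Fix $0<S<T_{h_0}$, and choose $K$ for $h$ on $M\times[0,S]$. Lemmas \ref{l-C0} and \ref{l-curv} apply on $[0,T]$ whenever $T\le S$ and $T<T_{g_0}$, with constants independent of $T$. If $T_{g_0}\le S$, the curvature of $g(t)$ thus stays bounded as $t\to T_{g_0}$, contrary to Theorem \ref{t-shi}(i). So $T_{g_0}>S$, and therefore $T_{g_0}\ge T_{h_0}$. This is the first inequality in (1). The second follows by exchanging $g_0$ and $h_0$.

For (2), take $T=S$. The metric bound follows from Lemma \ref{l-C0} and $e^{-KS}h_0\le h(t)\le e^{KS}h_0$. The curvature bound for $l=0$ is Lemma \ref{l-curv}. For $l\ge1$, apply Theorem \ref{t-shi}(ii) on $[t/2,t]$.
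\end{proof}

Part (1) contains the monotonicity and $C^0$ continuity of the existence time \cite[Corollary 2.1]{CLT}. If the constants may also depend on a bound $\Lambda$ for the curvature of $g_0$, then Theorem \ref{t-shi} on $[0,\tau(n,\Lambda)]$ and part (2) afterwards give $|\nabla^l\Rm(g(t))|^2\le C_l/t^l$, as in \cite[Theorem 2.4(1)]{CLT}.

\section{generalizations}

Since \eqref{MT2} does not involve the curvature of $g_0$, the three cases of \cite[Theorem 3.1]{CLT} can be handled together, each with existence time $aT_{h_0}$. See also \cite[Theorem 1.2]{CL}.

\begin{thm}\label{t-gen}
Let $h_0$ be a complete \K metric of bounded curvature. Let $g_0$ be a locally uniform limit of \K metrics $g_{k,0}$, each of bounded curvature, with $ah_0\le g_{k,0}\le bh_0$. Then there is a \KR flow $g(t)$ on $M\times(0,aT_{h_0})$ which satisfies the bounds in Theorem \ref{t-main}(2) and converges locally uniformly to $g_0$ as $t\to0$.
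\end{thm}

\begin{proof}
By Theorem \ref{t-main}, the flows $g_k(t)$ from $g_{k,0}$ exist on $[0,aT_{h_0})$ and satisfy \eqref{MT2} uniformly in $k$. By Theorem \ref{t-SW}, a subsequence converges smoothly on compact subsets of $M\times(0,aT_{h_0})$ to a flow $g(t)$ with the same bounds. It remains to show that $g(x,t)\to g_0(p)$ as $(x,t)\to(p,0)$, for each $p\in M$.

Take coordinates $z$ centered at $p$, and let $e$ be the constant coefficient metric equal to $g_0(p)$. The pointwise Lemma \ref{l-schwarz} applies to $g_k$ and the static flow $e$, with $K=0$. It shows that
$$
F_k=\sigma+u-n=\sum_i(\mu_i-1-\log\mu_i)
$$
satisfies $\Box F_k\le0$. Each summand is nonnegative and is small only if $\mu_i$ is near $1$.

Fix $0<S<aT_{h_0}$. Given $\delta>0$, choose $r$ so that $F_k(\cdot,0)\le\delta$ on $\{|z|\le r\}$ for all large $k$. By \eqref{MT2}, both $F_k$ and $\Delta|z|^2$ are bounded on $\{|z|\le r\}\times[0,S]$ by some $A$ independent of $k$. The maximum principle on this cylinder gives
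$$
F_k\le\delta+Ar^{-2}(|z|^2+At).
$$
Let $k\to\infty$, then $(z,t)\to(0,0)$, and then $\delta\to0$.
\end{proof}

\appendix
\section{}

Here are the background results used above. The first is due to Shi \cite{Shi1,Shi2}, with uniqueness by Chen-Zhu \cite{CZ}.

\begin{thm}\label{t-shi}
\textup{(i)} A complete \K metric $g_0$ with $|\Rm(g_0)|\le\Lambda$ has a bounded curvature solution on some interval $[0,\tau(n,\Lambda)]$, with curvature at most $C(n,\Lambda)$. Bounded curvature solutions are determined by their initial data. Consequently, if $T_{g_0}<\infty$, the curvature is unbounded on $M\times[0,T_{g_0})$.

\textup{(ii)} If a complete solution has $|\Rm|\le K$ on $M\times[0,T]$ and $KT\le A$, then $|\nabla^l\Rm|^2\le C(n,l,A)K^2t^{-l}$ on $M\times(0,T]$.
\end{thm}

A complete manifold of bounded curvature carries a smooth proper function $\rho\ge0$ with bounded gradient and Hessian \cite{Shi2,Tam}. This gives the following familiar facts.

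\begin{lem}\label{l-max}
Let $g(t)$ be a bounded curvature solution on $M\times[0,T]$.
\begin{enumerate}
\item If $F$ is bounded and smooth on $M\times[0,T]$ and $\Box F\le C$ for $t>0$, then $F\le\sup_MF(\cdot,0)+Ct$.
\item For each $p\in M$ there is a smooth compactly supported $\eta:M\to[0,1]$ with $\eta(p)=1$ and $|\p\eta|+|\Delta\eta|\le1$ on $M\times[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho$ for $g_0$. Since $g(t)$ is uniformly equivalent to $g_0$, we have $|\p\rho|+|\Delta\rho|\le A$ on $M\times[0,T]$ for some $A$. For $\epsilon>0$, the function $F-Ct-\epsilon(\rho+(A+1)t)$ attains its maximum. Its image under $\Box$ is negative for $t>0$, so the maximum is at $t=0$. Letting $\epsilon\to0$ proves (1). For (2), take $\eta=\chi(\rho/r)$ with $r$ large, where $\chi$ is a fixed cutoff equal to $1$ on $[0,1]$.
\end{proof}

The last result \cite[Corollary 1.2]{SW} is needed only in \S3.

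\begin{thm}\label{t-SW}
Let $e$ be the Euclidean metric on a ball $B_r\subset\mathbb C^n$, $r<1$. Let $g(t)$ be a \KR flow on $\overline{B_r}\times[0,T]$ with $N^{-1}e\le g(t)\le Ne$. Then for $0<s<T$, the derivatives of $g_{i\bar j}$ of order $m$ are bounded on $B_{r/2}\times[s,T]$ in terms of $n,m,N,r,s,T$.
\end{thm}

\end{document}
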